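\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\hE}{\hat{\cal E}}
\newcommand{\hk}{\hat k}
\newcommand{\eps}{\epsilon}
\newcommand{\Pf}{\mathop{\rm Pf}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\noindent\ignorespaces}

\begin{document}

\title{GENERIC PERTURBINERS IN YANG-MILLS AND GRAVITY\\
FROM EQUILIBRIA OF CHARGES ON A LINE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical solutions that generate all tree form-factors of the metric and of
the gauge field are found in closed form, for arbitrary polarizations and any
dimension $D\ge4$. They are built from sums over the $N!$ equilibria of $N$
logarithmic charges in a harmonic well. The full Einstein metric is given by the
second logarithmic derivative of a single scalar function.
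\end{abstract}

\section{Definition and Motivation}

This paper constructs the perturbiners of the full Einstein and Yang-Mills
equations. Perturbiners were introduced by Rosly and Selivanov \cite{RS1,RS2},
who found them in the self-dual sector in four dimensions. Their construction is
summarized in \cite{Se}, and related work is due to Bardeen \cite{Ba} and to
Korepin and Oota \cite{KO}. Here the restrictions on helicity and dimension are
removed. The results are Eqs.~(\ref{tau})--(\ref{metric}) for the metric and
Eq.~(\ref{ym}) for the gauge field. We first say what is being computed.

\head{Definition}
Let $\eta$ be the flat metric in $D\ge4$ dimensions and $\hk=-i\partial$. Vectors
may be complex. Take plane waves $\E_j=a_je^{ik_j\cdot x}$, $j=1,\dots,N$, with
nilpotent amplitudes, $a_j^2=0$. Their polarizations $\eps_j$ obey
$k_j^2=\eps_j\cdot k_j=0$, and in gravity also $\eps_j^2=0$. For a set $S$ of
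labels write $L=|S|$, $k_S=\sum_{j\in S}k_j$ and $\E_S=\prod_{j\in S}\E_j$. The
coefficient of $\E_S$ in an expression $X$ is denoted by $[X]_S$.

Fix a vector $v$, null or not, and assume non-resonance: $v\cdot k_S\neq0$ for
$L\ge1$ and $k_S^2\neq0$ for $L\ge2$. Put
$\tilde\eps_j=\eps_j-k_j\,(v\cdot\eps_j)/(v\cdot k_j)$.

The {\it Yang-Mills perturbiner} is the polynomial in the $\E_j$ such that, with
$\pi_\mu=\hk_\mu+A_\mu$ and color matrices $t_j$,
\begin{equation}\label{defym}
[\pi^\mu,[\pi_\mu,\pi_\nu]]=0,\qquad v\cdot A=0,\qquad
A=\sum_j\tilde\eps_j\,t_j\E_j+\dots
\end{equation}
The {\it gravitational perturbiner} is the polynomial
$g^{\mu\nu}=\eta^{\mu\nu}-2h^{\mu\nu}$ such that
\begin{equation}\label{defgr}
R_{\mu\nu}(g)=0,\qquad h^{\mu\nu}v_\nu=0,\qquad
h^{\mu\nu}=\sum_j\tilde\eps_j^\mu\tilde\eps_j^\nu\,\E_j+\dots
\end{equation}
The dots are terms of higher order in the waves. The gauge is temporal
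(synchronous) for time-like $v$ and light-cone for null $v$.

Both solutions exist and are unique. At order $\E_S$ one has the free equation
with a source made of lower orders, and the source is conserved by the Bianchi
identity. Since $k_S^2\ne0$, this equation has a solution, unique up to a
linearized gauge transformation. Since $v\cdot k_S\neq0$, the gauge condition
fixes that transformation.

\head{Motivation}
The coefficients $[A]_S$ and $[h]_S$ are the tree form-factors of the fields, also
called Berends-Giele currents \cite{BG}. Substituting the perturbiner into any
local operator gives the tree form-factors of that operator.

The method of \cite{Se} needs a zero-curvature representation with a
one-dimensional spectral space, so it does not reach generic polarizations. For
these one has recursion relations \cite{BG,GJ,CKL}, reviewed in \cite{Ju}. The
gluon currents have been expanded, up to gauge terms, in currents of the
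bi-adjoint scalar theory \cite{MS,WD}; see also \cite{CM}. The graviton currents
have been written as squares of gluon currents up to gauge transformations and
terms without poles \cite{CKL}.

On shell, a closed expression is provided by the formula of Cachazo, He and Yuan
(CHY) \cite{CHY1,CHY2}. It has been continued off shell for scalar theories
\cite{LY,DG2}, but its direct continuation for gluons does not give the Yang-Mills
answer \cite{Lam}. Mizera and Skrzypek \cite{MiS} asked for a continuation that
coincides with the Berends-Giele currents in some gauge. We give one for both
gravitons and gluons, with no remainder terms.

\head{Notice:}
The on-shell CHY formula is the input of the derivation, and it is stated below.
Our formulae are closed in the same sense as that one: they are finite sums over
the roots of explicit algebraic equations.

\section{Auxiliary space}

Attach to each particle $j\in S$ a point $u_j$ on an auxiliary line, and write
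$u_{ij}=u_i-u_j$. Given a vector-valued function $V(u)$, consider the equations
\begin{equation}\label{eq}
k_i\cdot P_i=0\quad(i\in S),\qquad
P_i=V(u_i)-\sum_{j\in S,\,j\neq i}\frac{k_j}{u_{ij}} .
\end{equation}
Let $\Phi_{ij}=\partial(k_i\cdot P_i)/\partial u_j$, and for a function $F(u)$ put
\begin{equation}
\langle F\rangle_S=\sum_{\text{solutions of (\ref{eq})}}\frac{F(u)}{\det\Phi}.
\end{equation}
Let $\Psi$ be the antisymmetric $2L\times2L$ matrix whose rows are labelled by
$k_1,\eps_1,k_2,\eps_2,\dots$ in this order, with entries
\begin{equation}\label{Psi}
\Psi(k_i,\eps_i)=\eps_i\cdot P_i,\qquad
\Psi(x_i,x'_j)=-\frac{x_i\cdot x'_j}{u_{ij}}\quad(i\ne j).
\end{equation}
Here each of $x,x'$ stands for $k$ or $\eps$. The Pfaffian $\Pf\Psi$ does not
depend on the order of the particles. On a solution of Eq.~(\ref{eq}) it is
invariant under $\eps_i\to\eps_i+{\rm const}\cdot k_i$, because replacing $\eps_i$
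by $k_i$ makes two rows equal.

The perturbiners will be expressed through the choice
\begin{equation}\label{V}
V(u)=q+u\,v ,
\end{equation}
where $q$ is an arbitrary vector that will carry the indices of the field. With
$s_{ij}=k_i\cdot k_j$, $c_j=v\cdot k_j$ and $b_j=q\cdot k_j$, Eq.~(\ref{eq})
becomes
\begin{equation}\label{well}
b_i+c_iu_i=\sum_{j\ne i}\frac{s_{ij}}{u_{ij}} .
\end{equation}

\head{Equilibria:}
We work in the domain
\begin{equation}\label{pos}
s_{ij}>0,\qquad c_j>0,\qquad b_j\ \text{real}.
\end{equation}
It includes generic real momenta of positive energy, with $q$ real and $v$ real,
future-pointing and time-like or null. The polarizations are not restricted. Both
sides of the final formulae are rational functions of the kinematical data, since
$\langle F\rangle_S$ is symmetric in the solutions. The formulae therefore extend
to generic complex data.

{\it In the domain (\ref{pos}), Eq.~(\ref{well}) has exactly $L!$ solutions. They
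are real, there is one for each ordering of the points, and $\Phi$ is positive
definite at each of them.}

To see this, multiply the imaginary part of the $i$-th equation by ${\rm Im}\,u_i$
and sum over $i$:
\[
\sum_ic_i({\rm Im}\,u_i)^2+\sum_{i<j}s_{ij}\frac{({\rm Im}\,u_{ij})^2}{|u_{ij}|^2}=0 .
\]
Hence all the $u_i$ are real. Real solutions are the critical points of the energy
\[
W=\sum_i\Big(b_iu_i+\tfrac12c_iu_i^2\Big)-\sum_{i<j}s_{ij}\ln|u_{ij}| .
\]
Its Hessian is $\Phi$, with quadratic form
$\sum_i c_i\chi_i^2+\sum_{i<j}s_{ij}(\chi_i-\chi_j)^2/u_{ij}^2>0$. Each ordering
defines a convex chamber, and $W\to+\infty$ at its walls and at infinity. So each
chamber contains exactly one critical point. This is the electrostatic argument of
Stieltjes, which was applied to on-shell amplitudes in \cite{Ka,CMZ}.

\head{The on-shell formula:}
Take $n$ massless particles of zero total momentum, in any dimension, and put
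$V=0$. Then Eqs.~(\ref{eq}) are the scattering equations. Only $n-3$ of them are
independent, and generically they have $(n-3)!$ solutions modulo M\"obius
transformations \cite{CHY1}.

Choose three particles $a,b,c$. Let $\Pf'\Psi$ be $1/u_{ab}$ times the Pfaffian of
$\Psi$ without the rows and columns $k_a,k_b$. Let $\det'\Phi$ be
$(u_{ab}u_{bc}u_{ca})^{-2}$ times the determinant of $\Phi$ without the rows and
columns $a,b,c$. The color-ordered tree amplitude of gluons and the tree amplitude
of gravitons with polarizations $\eps_j\eps_j$ are \cite{CHY2}
\begin{equation}\label{chy}
{\cal A}(1,\dots,n)\simeq\sum\frac{\Pf'\Psi}{u_{12}u_{23}\cdots u_{n1}\,\det'\Phi},
\qquad
{\cal M}\simeq\sum\frac{(\Pf'\Psi)^2}{\det'\Phi}.
\end{equation}
The sums run over the solutions. The sign $\simeq$ means equality up to a non-zero
factor that depends only on the number of particles.

The first formula is proved in \cite{DG1}. The second follows from it by the KLT
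relations \cite{KLT} and the orthogonality proved in \cite{CHY1}. By continuity,
both hold whenever there are $(n-3)!$ non-degenerate solutions and no internal
line is on shell.

\head{Three probes:}
Add to the particles of $S$ three probes with $D$-dimensional momenta $p,p',p''$,
subject only to $p+p'+p''+k_S=0$. As in \cite{Na}, we make them massless by adding
dimensions. We use three mutually orthogonal complex planes:
\begin{itemize}
\item In the first, choose $m,m',m''$ with zero sum and with $m^2=-p^2$,
$m'^2=-p'^2$, $m''^2=-p''^2$. This is possible because every symmetric complex
$2\times2$ matrix is a Gram matrix.
\item In the second, choose null vectors $e,e'$ with $e\cdot e'=1$.
\item In the third, choose null vectors $f,f'$ with $f\cdot f'=1$.
\end{itemize}
The probes have the following data:
\begin{equation}\label{probes}
\begin{array}{l|ccc}
\text{momentum}&p+m+f'&p'+m'-f'&p''+m''\\
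\text{polarization}&e&e'&f\\
\text{point on the line}&y&y'&y''
\end{array}
\end{equation}
All these momenta and polarizations are null, and each polarization is transverse
to its momentum.

Apply Eq.~(\ref{chy}) with $n=L+3$, taking the probes for $a,b,c$. Once the rows
and columns of the first two momenta are deleted, the row $e$ has a single
non-zero entry, $-1/(y-y')$, in the column $e'$. The row $f$ also has a single
one, $\pm(y-y')/[(y''-y)(y''-y')]$, in the column of the third momentum. Hence,
with $\Delta=(y-y')(y'-y'')(y''-y)$,
\[
\Pf'\Psi=\pm\Delta^{-1}\Pf\Psi_S,\qquad {\det}'\Phi=\Delta^{-2}\det\Phi_S ,
\]
where $\Psi_S$ and $\Phi_S$ are the blocks belonging to $S$. Sending
$y''\to\infty$ gives
\begin{equation}\label{three}
{\cal A}(p'',j_1,\dots,j_L,p,p')\simeq
\Big\langle\frac{\Pf\Psi}{u_{j_1j_2}\cdots u_{j_{L-1}j_L}(u_{j_L}-y)}\Big\rangle_S,
\qquad
{\cal M}\simeq\big\langle(\Pf\Psi)^2\big\rangle_S ,
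\end{equation}
where the brackets are computed with $V(u)=-p/(u-y)-p'/(u-y')$.

The same amplitudes can be computed from the perturbiner, which we call $\phi$ in
either theory. Every tree diagram has exactly one vertex where the three paths
joining the probes meet. Three of the branches at this vertex carry one probe
each, and the others carry none. Branches without a probe sum to $\phi$. Branches
with the first probe sum to the solution $\delta$ of the equations linearized
about $\phi$ that starts with the plane wave of this probe. The other probes give
$\delta'$ and $\delta''$. Therefore, if ${\cal S}$ is the action,
\begin{equation}\label{third}
\text{amplitude}\simeq\text{coefficient of }\prod_{j\in S}a_j\text{ in }
{\cal S}'''_\phi(\delta,\delta',\delta'').
\end{equation}
Total derivatives do not contribute, since the total momentum vanishes. A
gauge-fixing term quadratic in the fields does not contribute either.

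The right-hand side of Eq.~(\ref{third}) does not depend on the gauge. It is
unchanged when $\phi$ and the three variations are transformed together, because
${\cal S}$ is invariant. It also vanishes when one variation is a pure gauge
$r_\phi\xi$. Indeed, differentiate the identity ${\cal S}'_\phi(r_\phi\xi)=0$
along $\delta$ and $\delta'$. Every term except
${\cal S}'''_\phi(\delta,\delta',r_\phi\xi)$ contains ${\cal S}'_\phi$,
${\cal S}''_\phi(\delta,\cdot)$ or ${\cal S}''_\phi(\delta',\cdot)$, and these are
zero.

So we may take for $\phi$ the solution (\ref{defym}) or (\ref{defgr}), extended
trivially to the extra dimensions. For the variations we may take any linearized
solutions with the correct first terms, since non-resonance makes them unique up
to gauge.

\head{Merging the probes:}
Choose
\begin{equation}\label{limit}
y=-y'=R,\qquad p=\tfrac12(R^2v+Rq),\qquad p'=\tfrac12(R^2v-Rq),\qquad
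p''=-R^2v-k_S .
\end{equation}
Then
\[
V(u)=\frac{q+uv}{1-u^2/R^2},
\]
which tends to (\ref{V}) as $R\to\infty$. By the implicit function theorem, each
of the $L!$ equilibria continues to a non-degenerate solution at large $R$. Since
$L!=(n-3)!$, these are all the solutions needed in Eq.~(\ref{chy}).

No internal line is on shell at large $R$. The denominators are $k_T^2>0$ for
$T\subset S$ with $|T|\ge2$, and $k_T^2+2p\cdot k_T$ with its analogues for $p'$
and $p''$. The latter grow like $R^2$ because $v\cdot k_T>0$.

Thus Eq.~(\ref{three}) holds at large $R$, and its brackets converge solution by
solution. It remains to take the same limit in Eq.~(\ref{third}).

\section{Yang-Mills}

\head{Color ordering:}
Take the $t_j$ to be generic matrices of large size, and put $\hE_j=t_j\E_j$. Then
\[
A=\sum A_{j_1\dots j_L}\,\hE_{j_1}\cdots\hE_{j_L},
\]
where the sum is over non-empty words without repeated letters. The coefficients
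do not depend on the $t_j$, so the result applies to any gauge group.

\head{Probes in the gauge field:}
Let $I,J$ be indices in $D+6$ dimensions. The three variations have the form
$e_I\Theta$, $e'_I\Theta'$ and $f_I\Theta''$. Each is constant along its own
polarization, and the background curvature has no components along the extra
dimensions. So the linearized equation reduces to $[\pi^I,[\pi_I,\Theta]]=0$, and
likewise for $\Theta'$ and $\Theta''$.

The part of the Lagrangian cubic in the variation is proportional to
$\tr[\pi_I,\delta A_J][\delta A^I,\delta A^J]$. The index $J$ must contract $e$
with $e'$, and the index $I$ must contract $f$ with $\pi$. By Eq.~(\ref{probes}),
$f\cdot\pi$ acts as $+1$ on $\Theta$ and as $-1$ on $\Theta'$. The third variation
is therefore proportional to $\tr\Theta[\Theta',\Theta'']$.

Enlarge the color space by two basis vectors $0,0'$ on which the $t_j$ act as
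zero. Let $\Theta$ lie in the column $0$, let $\Theta'$ be proportional to the
matrix unit $(0,0')$, and let $\Theta''$ lie in the row $0'$. Only the color
orders $(p'',j_1,\dots,j_L,p,p')$ then occur, and the background does not act on
$\Theta'$.

Apart from its plane wave, $\Theta$ is a constant column multiplied by the matrix
$\psi_p$ that solves
\begin{equation}\label{kgym}
\big((\hk+p+A)^2-p^2\big)\psi_p=0,\qquad \psi_p=1+O(\E).
\end{equation}
Similarly, $\Theta''$ is a constant row multiplied by $\bar\psi_{p''}$, which
solves the same equation with momentum $p''$ and with $-A$ acting from the right.
Equations (\ref{three}) and (\ref{third}) now give
\begin{equation}\label{idym}
(\bar\psi_{p''}\psi_p)_{j_1\dots j_L}=\kappa_L
\Big\langle\frac{\Pf\Psi}{u_{j_1j_2}\cdots u_{j_{L-1}j_L}(u_{j_L}-y)}\Big\rangle_S ,
\end{equation}
with a number $\kappa_L$ depending only on $L$.

\head{$N$-particle solution:}
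Substitute Eq.~(\ref{limit}). Because $v\cdot A=0$, Eq.~(\ref{kgym}) divided by
$R^2$ reads
\[
\big(v\cdot\hk+R^{-1}q\cdot(\hk+A)+O(R^{-2})\big)\psi_p=0 .
\]
The operator $v\cdot\hk$ is invertible on polynomials in the $\E_j$ without
constant term. Induction on the degree gives
\[
\psi_p=1-R^{-1}(v\cdot\hk)^{-1}q\cdot A+O(R^{-2}),\qquad
\bar\psi_{p''}=1+O(R^{-2}).
\]
On the right of Eq.~(\ref{idym}), $1/(u_{j_L}-R)=-R^{-1}+O(R^{-2})$. Comparing the
terms of order $R^{-1}$,
\begin{equation}\label{ymk}
q\cdot A_{j_1\dots j_L}=\kappa_L\,(v\cdot k_S)
\Big\langle\frac{\Pf\Psi}{u_{j_1j_2}\cdots u_{j_{L-1}j_L}}\Big\rangle_S ,
\end{equation}
now with $V=q+uv$. To find $\kappa_L$ it suffices to evaluate both sides in one
case.

\head{The self-dual case:}
In a four-dimensional subspace take a null basis $v,\bar v,w,\bar w$ whose only
non-zero products are $v\cdot\bar v=1$ and $w\cdot\bar w=-1$. For
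$S=\{1,\dots,L\}$ put
\begin{equation}\label{sd}
k_j=c_j(\bar v+\bar z_jw+z_j\bar w+z_j\bar z_jv),\qquad
\eps_j=-\bar w-\bar z_jv,\qquad q=\alpha w+\beta\bar w .
\end{equation}
All the helicities are equal, and with $z_{ij}=z_i-z_j$,
\begin{gather*}
s_{ij}=c_ic_jz_{ij}\bar z_{ij},\qquad b_j=-c_j(\alpha z_j+\beta\bar z_j),\\
\eps_i\cdot k_j=-c_j\bar z_{ij},\qquad \eps_j\cdot q=\alpha,\qquad
\eps_i\cdot\eps_j=\eps_j\cdot v=0 .
\end{gather*}
Condition (\ref{pos}) holds if $c_j>0$, if $\alpha,\beta$ are real, and if $z_j$
and $\bar z_j$ are two independent increasing real sequences. Write
$c_S=\sum c_j$ and $\bar Z=\sum c_j\bar z_j$.

The left side of Eq.~(\ref{ymk}) is known \cite{Ba,RS1}, and we recall it to fix
the normalization. For $A=v\,(\bar w\cdot\hk)\varphi-\bar w\,(v\cdot\hk)\varphi$,
self-duality reduces to
$\frac12\hk^2\varphi=[v\cdot\hk\,\varphi,\ \bar w\cdot\hk\,\varphi]$. In terms of
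words this is
\[
\varphi_{1\dots L}\sum_{i<j}c_ic_jz_{ij}\bar z_{ij}
=\sum_{l=1}^{L-1}\varphi_{1\dots l}\,\varphi_{l+1\dots L}
\sum_{i\le l<j}c_ic_j\bar z_{ij},\qquad \varphi_j=1/c_j .
\]
Since $\sum_{l=i}^{j-1}z_{l,l+1}=z_{ij}$, it is solved by
$\varphi_{1\dots L}=(c_1\cdots c_L\,z_{12}\cdots z_{L-1,L})^{-1}$. Thus
\begin{equation}\label{sdA}
q\cdot A_{1\dots L}=\frac{\alpha\,c_S}{c_1\cdots c_L\;z_{12}\cdots z_{L-1,L}} .
\end{equation}

We evaluate the right side at $\alpha\beta=-c_S$. Since $\eps_i\cdot\eps_j=0$, we
have $\Pf\Psi=\det B$, where $B_{ij}=\Psi(k_j,\eps_i)$ acts on a column $\chi$ by
\[
(B\chi)_i=\alpha\chi_i+\sum_{j\ne i}c_j\bar z_{ij}\frac{\chi_i-\chi_j}{u_{ij}} .
\]
Equation (\ref{well}) says that $Bz=u-\beta\bar z$. Directly from the definition,
$Bu=\alpha u+c_S\bar z-\bar Z$ and $B1=\alpha$. Therefore
\[
B\big(\alpha z-\bar Z/\alpha-u\big)=-(\alpha\beta+c_S)\,\bar z=0 .
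\]
So $\Pf\Psi$ vanishes at every equilibrium except possibly
\begin{equation}\label{one}
u_j=\alpha z_j-\bar Z/\alpha .
\end{equation}
Substitution shows that (\ref{one}) does solve Eq.~(\ref{well}), and that there
$\Phi_{ij}=c_iB_{ij}/\alpha$. At this point
\begin{equation}\label{ratio}
\frac{\Pf\Psi}{\det\Phi}=\frac{\alpha^L}{c_1\cdots c_L}.
\end{equation}
The right side of Eq.~(\ref{ymk}) is thus $\kappa_L$ times (\ref{sdA}), and
$\kappa_L=1$.

\head{The solution:}
{\it For arbitrary polarizations and any $D\ge4$, the Yang-Mills perturbiner
(\ref{defym}) is}
\begin{equation}\label{ym}
q\cdot A=v\cdot\hk\sum_{L\ge1}\ \sum_{j_1,\dots,j_L}
\Big\langle\frac{\Pf\Psi}{u_{j_1j_2}\cdots u_{j_{L-1}j_L}}\Big\rangle_{\{j_1,\dots,j_L\}}
\hE_{j_1}\cdots\hE_{j_L},
\end{equation}
{\it where the labels are distinct and the brackets are sums over the solutions of
Eq.~(\ref{well}).}

This formula has the same chain structure as the self-dual solution of \cite{Se}.
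The points $z_j$ are the poles of the twistor function used there. By
Eq.~(\ref{one}) they form, up to an affine map, the one equilibrium that survives
in the computation above.

\head{Two-particle check:}
Let $v\cdot\eps_j=0$, and put $u=u_{12}$, $d=b_1/c_1-b_2/c_2$ and
$\omega=s_{12}(1/c_1+1/c_2)$. Then $u^2+du=\omega$,
$\det\Phi=c_1c_2(1+\omega/u^2)$, and
\[
\Pf\Psi=(\eps_1\cdot q)(\eps_2\cdot q)
+\frac{(\eps_1\cdot q)(\eps_2\cdot k_1)-(\eps_2\cdot q)(\eps_1\cdot k_2)}{u}
-\frac{s_{12}\,\eps_1\cdot\eps_2}{u^2}.
\]
The residue theorem gives
\begin{equation}\label{mom}
c_1c_2\langle u^{-r}\rangle=1,\ \ 0,\ \ \frac1\omega,\ \ \frac d{\omega^2},\ \
\frac1{\omega^2}+\frac{d^2}{\omega^3}\qquad\text{for } r=0,1,2,3,4 .
\end{equation}
Equation (\ref{ym}) then yields
\begin{equation}\label{A12}
A_{12}=\frac1{s_{12}}\Big(\eps_1(\eps_2\cdot k_1)-\eps_2(\eps_1\cdot k_2)
-\eps_1\cdot\eps_2\,\frac{c_2k_1-c_1k_2}{c_1+c_2}\Big).
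\end{equation}
This is the usual two-gluon current transformed to the gauge $v\cdot A=0$. It
includes the term with $\eps_1\cdot\eps_2$, which played no part in fixing
$\kappa_L$.

\section{Gravity}

Write $|g|=\det g_{\mu\nu}/\det\eta_{\mu\nu}$. Powers, exponentials and logarithms
below are finite sums, by nilpotency.

\head{Probes in the metric:}
The variations of the metric are $2e_Ie_J\Theta$, $2e'_Ie'_J\Theta'$ and
$2f_If_J\Theta''$. In each case the polarization is null and covariantly constant,
and the scalar is constant along it. The linearized Einstein equation therefore
reduces to the scalar wave equation in $D+6$ dimensions. So $\Theta$ is the plane
wave of the probe times the solution $\psi_p$ of
\begin{equation}\label{kggr}
\Big(|g|^{-1/2}(\hk+p)_\mu\,|g|^{1/2}g^{\mu\nu}(\hk+p)_\nu-p^2\Big)\psi_p=0,
\qquad\psi_p=1+O(\E),
\end{equation}
and similarly for $\Theta'$ and $\Theta''$.

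To compute the third variation, give the three probes nilpotent amplitudes and add
them to the background. The resulting metric is a block sum $G\oplus\gamma$. Here
$\gamma$ is the metric in the plane of $e,e'$ and contains $\Theta,\Theta'$, while
$G$ is the metric in the other directions and contains $\Theta''$. Nothing depends
on the coordinates of this plane. Up to a total derivative, the Einstein
Lagrangian then has the standard Kaluza-Klein form
\[
|G|^{1/2}|\gamma|^{1/2}\Big(R(G)+\tfrac14G^{IJ}\big(
\partial_I\gamma^{ab}\partial_J\gamma_{ab}
+\partial_I\ln|\gamma|\,\partial_J\ln|\gamma|\big)\Big).
\]
The first term vanishes, because $G$ solves the Einstein equations. The last term
vanishes by nilpotency, because $\ln|\gamma|$ is proportional to $\Theta\Theta'$.
The middle term is $-2|G|^{1/2}G^{IJ}\partial_I\Theta\,\partial_J\Theta'$.

The third probe leaves $|G|$ unchanged and adds $-2f^If^J\Theta''$ to $G^{IJ}$. By
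Eq.~(\ref{probes}), $f\cdot\partial\Theta=i\Theta$ and
$f\cdot\partial\Theta'=-i\Theta'$. The trilinear term is therefore
$4|g|^{1/2}\Theta\Theta'\Theta''$. Equations (\ref{three}) and (\ref{third}) give
\begin{equation}\label{idgr}
\big[\,|g|^{1/2}\psi_p\psi_{p'}\psi_{p''}\big]_S
=\kappa'_L\,\big\langle(\Pf\Psi)^2\big\rangle_S ,
\end{equation}
with $\kappa'_L$ depending only on $L$.

\head{$N$-particle solution:}
Consider a probe of momentum $\lambda R^2v+\theta Rq+r$, with $\lambda\ne0$ and
$r$ fixed. The gauge condition gives $g^{\mu\nu}v_\nu=v^\mu$, and it removes the
terms of order $R^4$ and $R^3$ from Eq.~(\ref{kggr}). After division by $R^2$ the
equation reads
\[
\Big(2\lambda\,v\cdot\hk+\lambda\,\big(v\cdot\hk\ln|g|^{1/2}\big)
-2\theta^2h^{\mu\nu}q_\mu q_\nu+O(R^{-1})\Big)\psi=0 .
\]
At order $\E_T$ the coefficient of $[\psi]_T$ tends to
$2\lambda\,v\cdot k_T\neq0$. By induction on $|T|$, $\psi$ converges to the
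solution of the limiting first-order equation:
\begin{equation}\label{eik}
\psi\to|g|^{-1/4}\exp\Big(\frac{\theta^2}{\lambda}H\Big),\qquad
H=(v\cdot\hk)^{-1}h^{\mu\nu}q_\mu q_\nu .
\end{equation}
For null $v$ this is the familiar form of a scalar wave on a plane gravitational
wave in Rosen coordinates.

For the probes (\ref{limit}), $\theta^2/\lambda$ equals $\frac12$, $\frac12$ and
$0$. The limit of Eq.~(\ref{idgr}) is therefore
\begin{equation}\label{grk}
\big[\,|g|^{-1/4}e^{H}\big]_S=\kappa'_L\,\big\langle(\Pf\Psi)^2\big\rangle_S ,
\qquad V=q+uv .
\end{equation}

\head{The self-dual case:}
Use the data (\ref{sd}) with $\alpha\beta=-c_S$ once more. Only the equilibrium
(\ref{one}) contributes, and Eq.~(\ref{ratio}) gives
\begin{equation}\label{sdgr}
\big\langle(\Pf\Psi)^2\big\rangle_S=\frac{\det(\alpha^2+\Lambda)}{c_1\cdots c_L},
\qquad(\Lambda\chi)_i=\sum_{j\ne i}c_j\frac{\bar z_{ij}}{z_{ij}}(\chi_i-\chi_j).
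\end{equation}
The left side of Eq.~(\ref{grk}) is a polynomial in $q$ of degree $2L$. Its top
part comes from $H^L/L!$ and equals
$\prod_j(\tilde\eps_j\cdot q)^2/c_j=\alpha^{2L}/(c_1\cdots c_L)$. Letting
$\alpha\to\infty$, so that $\beta\to0$, and comparing with Eq.~(\ref{sdgr}), we
find $\kappa'_L=1$.

\head{The solution:}
{\it For arbitrary graviton polarizations and any $D\ge4$, define}
\begin{equation}\label{tau}
\tau(x,q)=1+\sum_{S\neq\emptyset}\big\langle(\Pf\Psi)^2\big\rangle_S\;\E_S ,
\end{equation}
{\it where the brackets are sums over the solutions of Eq.~(\ref{well}). Then
$\tau$ is a Gaussian in $q$,}
\begin{equation}\label{gauss}
\tau=|g|^{-1/4}\exp\Big((v\cdot\hk)^{-1}h^{\mu\nu}q_\mu q_\nu\Big),
\end{equation}
{\it and the gravitational perturbiner (\ref{defgr}) is}
\begin{equation}\label{metric}
g^{\mu\nu}=\eta^{\mu\nu}
-v\cdot\hk\;\frac{\partial^2\ln\tau}{\partial q_\mu\,\partial q_\nu}.
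\end{equation}

In the self-dual case $h^{\mu\nu}$ is built from $v$ and $\bar w$ only, so $\tau$
does not depend on $\beta$ and is given by Eq.~(\ref{sdgr}). The matrix-tree
theorem expresses the coefficient of $\alpha^2$ as a sum over trees with edge
weights $c_ic_j\bar z_{ij}/z_{ij}$. This recovers the known self-dual current
\cite{RS2,BDPR}.

\head{Two-particle check:}
Let $v\cdot\eps_j=0$. The moments (\ref{mom}) give
\[
[\ln\tau]_{12}=\frac{s_{12}(q\cdot A_{12})^2
-2(\eps_1\cdot\eps_2)(\eps_1\cdot q)(\eps_2\cdot q)}{c_1+c_2}
+\frac{c_1c_2(\eps_1\cdot\eps_2)^2}{(c_1+c_2)^2},
\]
with $A_{12}$ from Eq.~(\ref{A12}). The quartic terms in $q$ have cancelled, as
Eq.~(\ref{gauss}) requires. The last term can be tested against the equation
$R_{\mu\nu}v^\mu v^\nu=0$, which at this order reads
\[
(v\cdot\hk)^2\ln|g|^{1/2}=-(v\cdot\hk\,h^{\mu\nu})(v\cdot\hk\,h_{\mu\nu}).
\]
It gives the same value for $[\ln|g|^{-1/4}]_{12}$.

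\section{The linear problem}

In \cite{Se} the field is obtained from the solution of an auxiliary linear
problem. For generic fields this role is played by the wave equations
(\ref{kgym}) and (\ref{kggr}). They too can now be solved for every $p$, that is,
for a scalar of any mass.

Assume $p\cdot k_j>0$. In Eqs.~(\ref{idym}) and (\ref{idgr}), where
$\kappa_L=\kappa'_L=1$, keep $p$ fixed and take $y=0$, $y'=R$ and $p'=Rv$. As
$R\to\infty$,
\begin{equation}\label{lag}
V(u)\to v-p/u .
\end{equation}
The limiting equations (\ref{eq}) are the critical point equations of
\[
\sum_i\big(c_iu_i-p\cdot k_i\ln u_i\big)-\sum_{i<j}s_{ij}\ln|u_{ij}|,\qquad u_i>0 .
\]
This function has a positive Hessian in each chamber and tends to $+\infty$ at the
walls and at infinity. So there are again $L!$ non-degenerate equilibria, and they
continue to all the solutions at large $R$.

The other two probes are of the type considered above, with $\theta=0$ and with
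$R$ in place of $R^2$. Hence $\bar\psi_{p''}\to1$ in Yang-Mills theory, and
$|g|^{1/2}\psi_{p'}\psi_{p''}\to1$ in gravity by Eq.~(\ref{eik}).

\head{The solution:}
{\it With the brackets computed from Eq.~(\ref{lag}), the solutions of
Eqs.~(\ref{kgym}) and (\ref{kggr}) are, respectively,}
\begin{align}
\psi_p&=1+\sum_{L\ge1}\ \sum_{j_1,\dots,j_L}
\Big\langle\frac{\Pf\Psi}{u_{j_1j_2}\cdots u_{j_{L-1}j_L}\,u_{j_L}}\Big\rangle_{\{j_1,\dots,j_L\}}
\hE_{j_1}\cdots\hE_{j_L},\\
\psi_p&=1+\sum_{S\ne\emptyset}\big\langle(\Pf\Psi)^2\big\rangle_S\;\E_S .
\end{align}

\end{document}
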